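\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact norms of Riesz transforms for log-concave weights on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Riesz transform associated with an arbitrary log-concave weight on an interval has $L^p$ norm equal to that of the Hilbert transform, $\cot(\pi/2p)$, for every $p$ larger than an absolute constant. Under a condition on the ends of the weight, the norm is $\tan(\pi/2p)$ for every $p$ close to $1$. This gives the best constants, near both ends of the range $1<p<\infty$, for the Hermite, Laguerre, Jacobi and Bessel Riesz transforms, and in particular in the one-dimensional Meyer inequalities. Intermediate exponents are not treated.
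\end{abstract}

\maketitle

\section{Introduction}

This paper is about the best constant in M.~Riesz's conjugate function theorem when the Cauchy--Riemann equations are replaced by a weighted system. The classical constant was found by Pichorides \cite{Pichorides} and by Cole (see \cite{Gamelin}): the Hilbert transform $H$ has $L^p$ norm
\[
c_p:=\cot\frac{\pi}{2p^*},\qquad p^*=\max\{p,p'\},\quad p'=\frac p{p-1}.
\]
The theorem has been extended in two main directions. The first leads to the Riesz transforms of $\R^n$. Each of them has norm $c_p$ \cite{IM,BW}, while Domelevo and Petermichl \cite{DP} have recently shown that the full vector has a strictly larger norm for $n\ge2$ and $p\ne2$.

The second direction, opened by Muckenhoupt and Stein \cite{MS} and continued in \cite{MuckH,MuckL}, concerns the classical orthogonal expansions. A weight $w$ on an interval determines the operator $\LL=-\partial_x^2-b\,\partial_x$, with $b=w'/w$, and the \emph{Riesz transform} $R_w=\partial_x\LL^{-1/2}$. The functions $f$ and $R_wf$ are the boundary values of a solution of
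\[
U_t=V_x+bV,\qquad V_t=-U_x,
\]
which for $w=x^{m-1}$ is the system of axially monogenic functions in $\R^{m+1}$. The Gaussian case is the one-dimensional case of Meyer's inequalities \cite{Meyer,Pisier}, and log-concavity of $w$ is the curvature condition in Bakry's theorem \cite{Bakry}. Bounds for $\|R_w\|_p$ that grow linearly in $p^*$ are known in great generality \cite{Arcozzi,LC,CD,BO,Wrobel}. The only exact values that we know of in the literature, for non-constant $w$, concern the Bessel weights, that is, radial functions on $\R^n$. It is recorded in \cite{Exposition} that $c_p$ is the right constant for radial functions in a range of exponents $p>2$, and it is asked there whether this persists for all $p$.

We show that $\|R_w\|_p=c_p$ for \emph{every} log-concave weight as soon as $p\ge p_0$, where $p_0$ is an absolute constant (Theorem~\ref{thm:large}). No smoothness and no special functions are involved. At the other end of the range, the equality holds for all $p$ close to $1$ if the weight is not flat at its ends (Theorem~\ref{thm:small}). Both results apply to the Gaussian weight and to all log-concave Laguerre, Jacobi and Bessel weights (Corollary~\ref{cor:classical}). In particular, the question of \cite{Exposition} has a positive answer near $p=1$ in every dimension.

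Pichorides' proof does not carry over directly, since the term $bV$ destroys the subharmonicity on which it rests. Instead we regard $R_w$ as a perturbation of an average of periodic conjugate functions. The perturbation is not small: its norm can be of the same order as $c_p$. We prove, however, that for $p$ near $1$ a perturbation living at large scales does not increase the norm at all, provided its size stays below a precise threshold (Theorem~\ref{thm:perturbation}). The reason is a remainder term in Pichorides' inequality. We obtain it by the subharmonic method of \cite{Pichorides,Gamelin,Essen}. The idea of recovering the Hilbert kernel by averaging over translated partitions goes back to Petermichl \cite{Petermichl}.

The problem is not solved here for all exponents. We prove nothing for $p$ between the two thresholds, and we have not computed their numerical values.

The paper is organized as follows. Section~\ref{sec:pre} fixes the notation and recalls Pichorides' function. Section~\ref{sec:perturbation} contains the remainder estimate and the perturbation theorem. In Section~\ref{sec:kernel} we express the kernel of $R_w$ through two Riccati equations and estimate it uniformly in $w$. Section~\ref{sec:norms} gives the exact norms, followed by the examples. The proofs of Lemma~\ref{lem:riccati} and Proposition~\ref{pro:kernel} are in the Appendix.

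\section{Preliminaries}\label{sec:pre}

\subsection{Log-concave weights and the mass coordinate}

Let $w$ be a positive log-concave function on an open interval $I\subseteq\R$. Let $\LL$ be the non-negative self-adjoint operator on $L^2(w\,dx)$ associated with the form $\int|f'|^2w\,dx$, defined on all locally absolutely continuous $f$ with $f,f'\in L^2(w\,dx)$. The \emph{Riesz transform} $R=R_w$ is the partial isometry with $R\LL^{1/2}f=f'$ and $R=0$ on $\ker\LL$. By the spectral theorem,
\begin{equation}\label{eq:resolvent}
Rf=\lim_{S\to\infty}\frac2\pi\int_{1/S}^{S}\partial_x(s^2+\LL)^{-1}f\,ds\qquad\text{in }L^2(w\,dx).
\end{equation}
We write $\|R\|_p$ for its norm on $L^p(w\,dx)$. A real operator has the same norm on real and on complex $L^p$, so all functions will be real. If $w$ is constant on $\R$, then $R=-H$, where $Hf(u)=\frac1\pi\pv\int\frac{f(v)}{u-v}\,dv$, and there is nothing to prove. Otherwise $w$ is integrable near at least one end of $I$. After a reflection and a multiplication of $w$ by a constant, we may assume that this is the left end and that $M:=\int_Iw\in\{1,\infty\}$.

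The \emph{mass coordinate} $u=\int_{\inf I}^xw$ identifies $L^p(w\,dx)$ with $L^p(X,du)$, where $X=(0,M)$. The \emph{profile} $\sigma(u):=w(x)$ is positive and concave, because $\sigma'(u)=w'/w=:b$ is non-increasing (cf.\ \cite{Bobkov}). Derivatives of $\sigma$ and $w$ are right derivatives. Note that $dx=du/\sigma$. We set
\[
\begin{array}{lllll}
M=1:&\rho=u(1-u),&z=\log\dfrac u{1-u},&\nu_-=\dfrac\sigma u,&\nu_+=\dfrac\sigma{1-u},\\[8pt]
M=\infty:&\rho=u,&z=\log u,&\nu_-=\dfrac\sigma u,&\nu_+=0,
\end{array}
\]
and $\nu=\nu_-+\nu_+=\sigma/\rho$. Then $dz=du/\rho=\nu\,dx$. Concavity and positivity of $\sigma$ give
\begin{equation}\label{eq:b}
-\nu_+\le b\le\nu_-,\qquad \frac{d\nu_-}{dx}=\nu_-(b-\nu_-)\le0,\qquad \frac{d\nu_+}{dx}=\nu_+(b+\nu_+)\ge0 .
\end{equation}
The functions $\log u$, $\log\rho$, $\log\sigma$ and (if $M=1$) $\log(1-u)$ are $1$-Lipschitz in $z$. Hence $\log\nu$ is $2$-Lipschitz in $z$.

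For $u,v\in X$ let $\delta=\delta(u,v)=|z(u)-z(v)|$. If $v<u$, then
\begin{equation}\label{eq:difference}
u-v=(1-e^{-\delta})\,u(1-v)\quad(M=1),\qquad u-v=(1-e^{-\delta})\,u\quad(M=\infty).
\end{equation}
When $M=1$, the reflection $u\mapsto1-u$ preserves the setting and exchanges the signs $\pm$.

\subsection{Pichorides' function}

For $1<p\le2$ let $\Phi(\xi,\eta)=\RE(|\xi|+i\eta)^p$. Pichorides \cite{Pichorides} proved that there is a constant $k_p>0$ such that
\begin{equation}\label{eq:pichorides}
|\eta|^p\le c_p^p\,|\xi|^p-k_p\,\Phi(\xi,\eta)\qquad\text{for all }\xi,\eta\in\R .
\end{equation}
Thus, for $f,g\in L^p$, the inequality $\int\Phi(f,g)\ge0$ implies $\|g\|_p\le c_p\|f\|_p$. The argument of $|\xi|+i\eta$ lies in $[-\pi/2,\pi/2]$. Therefore $\Phi$ is concave in $\eta$, and
\begin{equation}\label{eq:Phieta}
|\partial_\eta\Phi|=p\,\bigl|\IM(|\xi|+i\eta)^{p-1}\bigr|\le\frac\pi2\,p(p-1)\,(|\xi|+|\eta|)^{p-1}.
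\end{equation}

On the circle, with normalized measure, let $\tilde f$ be the conjugate function of $f$. Kolmogorov's inequality $\|\tilde f\|_{1/2}\le C\|f\|_1$ (see \cite{Zygmund}) gives an absolute constant $C_1$ such that
\begin{equation}\label{eq:kolmogorov}
\bigl\||f|+|\tilde f|+|g|\bigr\|_{1/2}\le C_1(\|f\|_1+\|g\|_1)\qquad\text{for all }f,g\in L^1 .
\end{equation}

\section{Perturbations of the Hilbert transform}\label{sec:perturbation}

In this section $1<p\le5/4$, and $r\in[p,2]$ is defined by $1/r'=2(p-1)$. We begin with the remainder estimate.

\begin{lemma}\label{lem:remainder}
There are constants $\alpha_p,\beta_p$, with $\alpha_p\to1$ and $\beta_p\to\pi/2$ as $p\to1$, such that the following holds. Let $f$ be bounded and $g\in L^r$ on the circle, and put $A=\|f\|_1$, $B=\|g\|_r$. Then
\[
\int\Phi(f,\tilde f+g)\ \ge\ \alpha_pA^p-\beta_p\,(p-1)\,B\,(A+B)^{p-1}.
\]
\end{lemma}

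\begin{proof}
For $\varepsilon>0$ consider
\[
\Psi(\xi,\eta)=\RE(|\xi|+\varepsilon+i\eta)^p-p\,\varepsilon^{p-1}|\xi| .
\]
This function is even in $\xi$ and harmonic for $\xi\ne0$. Its right $\xi$-derivative at $\xi=0$ is $p\RE(\varepsilon+i\eta)^{p-1}-p\varepsilon^{p-1}$. This is non-negative, because concavity of $\log\cos$ gives $\cos(a\varphi)\ge(\cos\varphi)^a$ for $0\le a\le1$ and $|\varphi|<\pi/2$. Hence $\Psi$ is subharmonic. Since $f+i\tilde f\in H^2$, we get $\int\Psi(f,\tilde f)\ge\Psi(\int f,0)\ge0$, that is,
\[
\int\RE(|f|+\varepsilon+i\tilde f)^p\ge p\,\varepsilon^{p-1}A .
\]
The integrand differs from $\Phi(f,\tilde f)$ by at most $p\varepsilon(|f|+|\tilde f|+\varepsilon)^{p-1}$. If $A>0$, take $\varepsilon=(p-1)A$ and use \eqref{eq:kolmogorov}. This yields
\[
\int\Phi(f,\tilde f)\ge\alpha_pA^p,\qquad \alpha_p:=p(p-1)^{p-1}-p(p-1)(pC_1)^{p-1},
\]
which is trivial if $A=0$. Finally, by \eqref{eq:Phieta}, H\"older's inequality and \eqref{eq:kolmogorov},
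\begin{align*}
\int|\Phi(f,\tilde f+g)-\Phi(f,\tilde f)|&\le\frac\pi2p(p-1)\,B\,\bigl\||f|+|\tilde f|+|g|\bigr\|_{1/2}^{p-1}\\
&\le\frac\pi2p(p-1)\,C_1^{p-1}B(A+B)^{p-1}.
\end{align*}
We take $\beta_p=\frac\pi2pC_1^{p-1}$.
\end{proof}

\begin{definition}\label{def:type}
A bounded operator $T$ on $L^2(X)$ is \emph{of Hilbert type}, with constant $C_0$, if it has a kernel such that $Tf(u)=\pv\int T(u,v)f(v)\,dv$ for $f\in C_c^\infty(X)$ and, for a fixed choice of sign,
\begin{align}
\Bigl|T(u,v)\mp\frac1{\pi(u-v)}\Bigr|&\le\frac{C_0}{\rho(u)}\log\frac e\delta&&\text{if }0<\delta\le1,\label{eq:K1}\\
|T(u,v)|&\le\frac{C_0}{|u-v|}&&\text{if }\delta\ge1.\label{eq:K2}
\end{align}
Let $\gamma>0$ and let $N\ge2$ be an integer. We say that $T$ has \emph{$(\gamma,N)$-tails} if:
\begin{itemize}
\item[(i)] for $M=\infty$: $|T(u,v)|\le\gamma/u$ whenever $|z(u)|\ge N$ and $z(v)\le z(u)-N$;
\item[(ii)] for $M=1$: $|T(u,v)|\le\gamma/u$ whenever $z(u)\le-N$ and $z(v)\le z(u)-N$, and $|T(u,v)|\le\gamma/(1-u)$ whenever $z(u)\ge N$ and $z(v)\ge z(u)+N$.
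\end{itemize}
\end{definition}

An operator of Hilbert type differs from $\pm H$ by a locally integrable kernel. Hence its adjoint is also of Hilbert type, with kernel $T(v,u)$ and constant $eC_0$.

\begin{theorem}[Perturbation theorem]\label{thm:perturbation}
Let $T$ be of Hilbert type with constant $C_0$. Then:
\begin{itemize}
\item[(a)] $\|T\|_q\ge c_q$ for every $1<q<\infty$.
\item[(b)] If $T$ has $(\gamma,N)$-tails with $\gamma<2/\pi$, then there is $p_1>1$, depending only on $C_0,\gamma,N$, such that $\|T\|_p=c_p$ for $1<p\le p_1$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $T$ is a perturbation of $+H$. Fix $u_0\in X$ and $h\in C_c^\infty(\R)$, and let $h_\varepsilon(u)=h((u-u_0)/\varepsilon)$. By \eqref{eq:K1}, $Th_\varepsilon(u_0+\varepsilon t)\to Hh(t)$ locally uniformly as $\varepsilon\to0$. Fatou's lemma gives (a).

We prove (b) in three steps. Let $f\in C_c^\infty(X)$. The letter $C$ denotes constants depending only on $C_0$ and $N$.

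\emph{Step 1: the averaged conjugate function.} For $\tau\in[0,1)$, divide $X$ into the intervals
\[
J_i=\{u:\ i+\tau\le z(u)<i+1+\tau\},\qquad i\in\mathbb Z,
\]
and let $\ell_i=|J_i|$. On $J_i$ define $S_\tau f$ to be the periodic conjugate function of $f|_{J_i}$:
\[
S_\tau f(u)=\pv\frac1{\ell_i}\int_{J_i}\cot\frac{\pi(u-v)}{\ell_i}\,f(v)\,dv .
\]
Put $Qf=Tf-\int_0^1S_\tau f\,d\tau$. We claim that $Q$ is an integral operator, with
\begin{equation}\label{eq:Q}
Q(u,v)=T(u,v)\quad\text{if }\delta>1,\qquad |Q(u,v)|\le\frac C{\rho(u)}\log\frac e\delta\quad\text{if }\delta\le1 .
\end{equation}
If $\delta>1$, the points $u,v$ never lie in the same interval. If $\delta<1$, they lie in a common $J_i$ for a set of $\tau$ of measure $1-\delta$. For these $\tau$ the kernel of $S_\tau-H$ is at most
\[
\frac C{\ell_i-|u-v|}\le\frac C{(1-\delta)\rho(u)}
\]
in modulus. For the other $\tau$, which form a set of measure $\delta$, its modulus is $1/(\pi|u-v|)\le C/(\delta\rho(u))$. So \eqref{eq:Q} follows from \eqref{eq:K1} and Fubini's theorem.

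\emph{Step 2: the size of $Q$.} Fix $\tau$, and let
\[
A_i=\frac1{\ell_i}\int_{J_i}|f|,\qquad B_i=\Bigl(\frac1{\ell_i}\int_{J_i}|Qf|^r\Bigr)^{1/r}.
\]
Let $A$ and $B$ be the step functions equal to $A_i$ and $B_i$ on $J_i$. We claim that
\begin{equation}\label{eq:BA}
\|B\|_p\le\Lambda_p\|A\|_p,\qquad \Lambda_p:=e^{2(p-1)}\gamma\,p'+C .
\end{equation}
On $J_i$ write $Qf=F_i^0+F_i^-+F_i^+$. The three terms come from the intervals $J_j$ with $|j-i|\le N+1$, with $j<i-N-1$ and with $j>i+N+1$, respectively. We estimate their contributions to $\|B\|_p$ and add them by the triangle inequality.

By \eqref{eq:Q} and \eqref{eq:K2}, the $L^2$ mean of $Q(\cdot,v)$ over $J_i$ is at most $C/\ell_i$, for every $v$. By Minkowski's inequality, the $L^r$ mean of $F_i^0$ is at most $C\sum_{|j-i|\le N+1}A_j$. Since $\ell_i$ and $\ell_j$ are comparable in this range, these terms contribute at most $C\|A\|_p$.

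Next consider the terms $F_i^-$ with $J_i\subset\{z\le-N\}$ and, if $M=\infty$, also those with $J_i\subset\{z\ge N\}$. For them the tail condition gives
\[
|F_i^-(u)|\le\frac\gamma u\int_0^{\inf J_i}A(v)\,dv,\qquad u\in J_i .
\]
The right-hand side varies by a factor at most $e$ on $J_i$. Hence its $L^r$ mean is at most $e^{1/r'}=e^{2(p-1)}$ times its $L^1$ mean, and a fortiori at most that multiple of its $L^p$ mean. By Hardy's inequality, these terms contribute at most $e^{2(p-1)}\gamma p'\|A\|_p$. If $M=1$, only the restriction of $A$ to $(0,\frac12)$ enters this estimate. The terms $F_i^+$ with $J_i\subset\{z\ge N\}$ are then estimated symmetrically, and they involve only the restriction of $A$ to $(\frac12,1)$. The two families have disjoint sets of indices, so together they still contribute at most $e^{2(p-1)}\gamma p'\|A\|_p$.

The remaining terms are handled by \eqref{eq:K2} and \eqref{eq:difference}. If $M=1$ and $J_i\not\subset\{z\le-N\}$, then $u\ge1/C$ on $J_i$, and so
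\[
\sup_{J_i}|F_i^-|\le C\int_0^{\inf J_i}\frac{A(v)}{1-v}\,dv .
\]
The remaining $F_i^+$ are symmetric to these. If $M=\infty$, then for all $i$
\[
\sup_{J_i}|F_i^+|\le C\int_{\sup J_i}^\infty\frac{A(v)}v\,dv .
\]
The dual Hardy operator has norm at most $p\le2$, so these terms contribute at most $C\|A\|_p$. Finally, if $M=\infty$, at most $2N+2$ terms $F_i^-$ are left. By H\"older's inequality each of them satisfies $\sup_{J_i}|F_i^-|\le C\ell_i^{-1/p}\|A\|_p$. This proves \eqref{eq:BA}.

\emph{Step 3: conclusion.} By Step 2 and M.~Riesz's theorem, $Qf$ and $S_\tau f$ belong to $L^p$, uniformly in $\tau$. Since $\Phi$ is concave in its second variable,
\[
\int_X\Phi(f,Tf)\,du\ge\int_0^1\int_X\Phi(f,S_\tau f+Qf)\,du\,d\tau .
\]
Apply Lemma~\ref{lem:remainder} on each $J_i$, sum over $i$, and use H\"older's inequality and \eqref{eq:BA}. For every $\tau$ this gives
\[
\int_X\Phi(f,S_\tau f+Qf)\,du\ge\Bigl(\alpha_p-\beta_p(p-1)\Lambda_p(1+\Lambda_p)^{p-1}\Bigr)\|A\|_p^p .
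\]
As $p\to1$ we have $(p-1)\Lambda_p\to\gamma$ and $(1+\Lambda_p)^{p-1}\to1$. The bracket therefore tends to $1-\pi\gamma/2>0$, and it depends only on $p,C_0,\gamma,N$. So $\int\Phi(f,Tf)\ge0$ for $1<p\le p_1$. Now \eqref{eq:pichorides} gives $\|T\|_p\le c_p$, and (a) gives equality.
\end{proof}

\section{The kernel of the Riesz transform}\label{sec:kernel}

In this section and in the Appendix, $C$ denotes absolute constants.

\subsection{Riccati equations and the Green function}

Let $s>0$. If $\phi_\pm$ are positive solutions of $\phi_{xx}+b\phi_x=s^2\phi$, then the functions $m_\pm=\mp(\log\phi_\pm)_x$ satisfy
\begin{equation}\label{eq:riccati}
\frac{dm_-}{dx}=s^2-m_-^2-b\,m_-,\qquad -\frac{dm_+}{dx}=s^2-m_+^2+b\,m_+ .
\end{equation}
We regard $m_\pm$ as functions of $u$, and $\int_v^um_\pm\,dx$ stands for $\int_v^um_\pm(t)\,dt/\sigma(t)$.

\begin{lemma}\label{lem:riccati}
For every $s>0$ there are solutions $m_\pm$ of \eqref{eq:riccati} on $X$ such that
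\begin{equation}\label{eq:mbounds}
\frac{s^2}{s+\nu_\pm}\le m_\pm\le\min\Bigl\{s+\nu_\mp,\ \frac{s^2}{\nu_\pm}\Bigr\},
\end{equation}
and such that $(s^2+\LL)^{-1}$ has, with respect to $du$, the symmetric kernel
\begin{equation}\label{eq:green}
G_s(u,v)=\frac{\exp\bigl(-\int_v^cm_-\,dx-\int_c^um_+\,dx\bigr)}{\sigma(c)\,\bigl(m_-(c)+m_+(c)\bigr)},\qquad v\le c\le u .
\end{equation}
The right-hand side of \eqref{eq:green} does not depend on $c$.
\end{lemma}

The proof is given in the Appendix. It follows that $\partial_x(s^2+\LL)^{-1}$ has the kernel $k_s$ given by
\begin{equation}\label{eq:ks}
k_s(u,v)=-m_+(u)\,G_s(u,v),\qquad k_s(v,u)=m_-(v)\,G_s(u,v)\qquad(v<u).
\end{equation}

\begin{proposition}\label{pro:kernel}
For every log-concave weight, $R$ is of Hilbert type with an absolute constant, and its kernel is $R(u,v)=\frac2\pi\int_0^\infty k_s(u,v)\,ds$.
\end{proposition}

This proof is also deferred to the Appendix.

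\subsection{The tails}

Throughout this subsection $v\le u/e$ and, if $M=1$, also $u\le\frac12$. Put
\[
\tau=\frac s{\nu_-(u)},\qquad \kappa=\frac{\nu_-(v)}{\nu_-(u)}\ge1,\qquad P_s(v,u)=\exp\Bigl(-\int_v^um_-\,dx\Bigr).
\]
Since $dx=dt/(t\nu_-(t))$, the lower bound in \eqref{eq:mbounds} gives
\begin{equation}\label{eq:logP}
-\log P_s(v,u)\ge\int_v^u\frac{s^2}{\nu_-(t)\,(s+\nu_-(t))}\,\frac{dt}t .
\end{equation}
By \eqref{eq:b}, we have $\nu_-(t)\le\kappa\nu_-(u)$ on $[v,u]$. Also by \eqref{eq:b}, $\sigma(t)\le2\sigma(u)$ for $t\le u$, so that $\nu_-(t)\le2e\,\nu_-(u)$ on $[u/e,u]$. Therefore
\begin{equation}\label{eq:P}
P_s(v,u)\le\exp\Bigl(-\frac{a\tau^2}{1+\tau}\Bigr),\qquad a:=\max\Bigl\{\frac1{(2e)^2},\ \frac{\log(u/v)}{\kappa^2}\Bigr\}.
\end{equation}

The tails of the adjoint are small for all weights at once.

\begin{proposition}\label{pro:tailadjoint}
For $u,v$ as above, $u\,|R(v,u)|\le C\,(\log(u/v))^{-1/2}$.
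\end{proposition}

\begin{proof}
By \eqref{eq:mbounds}, $m_-(v)/m_-(u)\le(1+\tau)/\kappa$. Use \eqref{eq:ks} and \eqref{eq:green} with $c=u$, and note that $u\,ds/\sigma(u)=d\tau$. By \eqref{eq:P},
\[
u\,|R(v,u)|\le\frac2{\pi\kappa}\int_0^\infty(1+\tau)\exp\Bigl(-\frac{a\tau^2}{1+\tau}\Bigr)d\tau\le\frac C{\kappa\sqrt a}\le\frac C{\sqrt{\log(u/v)}} .\qedhere
\]
\end{proof}

The tails of $R$ itself depend on the behaviour of the weight at the ends.

\begin{proposition}\label{pro:tail}
Let $u_n\to0$, or let $M=\infty$ and $u_n\to\infty$. Assume that $u\sigma'(u)/\sigma(u)$ has a limit $\theta\in(0,1]$ at that end of $X$, and let $v_n/u_n\to0$. Then
\[
\limsup_{n\to\infty}u_n|R(u_n,v_n)|\le\gamma(\theta),
\]
where $\gamma(1)=0$ and, for $\theta<1$ and $d=1/(1-\theta)$,
\[
\gamma(\theta)=\frac2\pi\int_0^{\pi/2}\cos^d\varphi\,d\varphi<\frac2\pi .
\]
\end{proposition}

\begin{proof}
Let $\lambda_n=\nu_-(u_n)$. By \eqref{eq:ks} and \eqref{eq:green} with $c=u_n$,
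\begin{equation}\label{eq:tailintegral}
u_n|R(u_n,v_n)|=\frac2\pi\int_0^\infty\frac{m_+}{m_-+m_+}(u_n)\,P_s(v_n,u_n)\,d\tau,\qquad s=\lambda_n\tau .
\end{equation}
By \eqref{eq:P}, the integrands have a common integrable majorant. It is thus enough to bound their upper limit for each fixed $\tau$.

The rescaled profiles $\sigma_n(t)=\sigma(u_nt)/\sigma(u_n)$ converge to $t^\theta$, together with their derivatives, locally uniformly on $(0,\infty)$. If $\theta=1$, then $\nu_-(u_nt)/\lambda_n\to1$ locally uniformly. Hence $P_s(v_n,u_n)\to0$ by \eqref{eq:logP}, and we are done.

Let $\theta<1$. The functions $t\mapsto m_\pm(u_nt)/\lambda_n$ solve \eqref{eq:riccati} for the profile $\sigma_n$, with $\tau$ in place of $s$. By \eqref{eq:mbounds} they are locally bounded, hence locally equi-Lipschitz. Any subsequential limits $\mu_\pm$ solve \eqref{eq:riccati} for the profile $t^\theta$. For this profile $x=d\,t^{1/d}$ and $b=(d-1)/x$. The solutions of $\phi_{xx}+b\phi_x=\tau^2\phi$ are the combinations of $x^{-\alpha}I_\alpha(\tau x)$ and $x^{-\alpha}K_\alpha(\tau x)$, where $\alpha=d/2-1$.

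In the limit, \eqref{eq:mbounds} gives $\mu_+>0$ and $0\le\mu_-\le\tau^2x/d$. The first condition selects the decreasing solution $x^{-\alpha}K_\alpha(\tau x)$. The second selects $x^{-\alpha}I_\alpha(\tau x)$, because for any other solution $|\phi_x/\phi|\to\infty$ as $x\to0$. So the whole sequences converge, to
\[
\mu_-=\tau\,\frac{I_{\alpha+1}}{I_\alpha}(\tau x),\qquad \mu_+=\tau\,\frac{K_{\alpha+1}}{K_\alpha}(\tau x).
\]
For any fixed $t_0\in(0,1)$ we have $P_s(v_n,u_n)\le P_s(t_0u_n,u_n)$ for large $n$. Let $n\to\infty$ and then $t_0\to0$. Put $y=\tau d$ and use $I_\alpha K_{\alpha+1}+I_{\alpha+1}K_\alpha=1/y$. We find that the upper limit of the integrand in \eqref{eq:tailintegral} is at most
\[
y\,I_\alpha(y)K_{\alpha+1}(y)\cdot\frac{y^\alpha}{2^\alpha\Gamma(\alpha+1)I_\alpha(y)}=\frac{y^{\alpha+1}K_{\alpha+1}(y)}{2^\alpha\Gamma(\alpha+1)} .
\]
Now $\int_0^\infty y^{\alpha+1}K_{\alpha+1}(y)\,dy=2^\alpha\sqrt\pi\,\Gamma(\alpha+\frac32)$ (see \cite{Watson}). The integral of our bound with respect to $\tau$ is therefore
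\[
\frac{\sqrt\pi\,\Gamma(\frac{d+1}2)}{d\,\Gamma(\frac d2)}=\int_0^{\pi/2}\cos^d\varphi\,d\varphi .
\]
This is less than $1$ because $d>1$.
\end{proof}

\section{Exact norms}\label{sec:norms}

\subsection{Large exponents and exponents close to one}

\begin{theorem}\label{thm:large}
There is an absolute constant $p_0$ such that, for every log-concave weight $w$ on an interval,
\[
\|R_w\|_p=\cot\frac\pi{2p}\qquad\text{for all }p_0\le p<\infty .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:kernel}, $R^*$ is of Hilbert type with an absolute constant. If $z(v)\le z(u)-N$, with $u\le\frac12$ when $M=1$, then $\log(u/v)\ge N-\log2$. By Proposition~\ref{pro:tailadjoint}, and by its reflection when $M=1$, the operator $R^*$ has $(\frac12,N)$-tails for an absolute $N$. Since $\frac12<\frac2\pi$, Theorem~\ref{thm:perturbation} gives $\|R^*\|_q=c_q$ for $1<q\le q_1$, with $q_1$ absolute. The statement follows by duality, with $p_0=q_1'$.
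\end{proof}

\begin{definition}
A log-concave weight has \emph{non-flat ends} if the limit of $u\sigma'(u)/\sigma(u)$ as $u\to0$ exists and is positive, and the same is true of
\[
\lim_{u\to1}\frac{-(1-u)\sigma'(u)}{\sigma(u)}\quad\text{if }M=1,\qquad \lim_{u\to\infty}\frac{u\sigma'(u)}{\sigma(u)}\quad\text{if }M=\infty .
\]
\end{definition}

By \eqref{eq:b}, these limits are at most $1$. At an endpoint $x=0$ where $xw'/w\to a$ the limit is $a/(a+1)$. At a Gaussian or exponential end it is $1$.

\begin{theorem}\label{thm:small}
If $w$ is log-concave and has non-flat ends, there is $p_1=p_1(w)>1$ such that
\[
\|R_w\|_p=\tan\frac\pi{2p}\qquad\text{for all }1<p\le p_1 .
\]
\end{theorem}

\begin{proof}
Let $\theta_1,\theta_2$ be the two limits, and choose $\gamma$ with $\max\{\gamma(\theta_1),\gamma(\theta_2)\}<\gamma<2/\pi$. By Proposition~\ref{pro:tail}, and by its reflection when $M=1$, the operator $R$ has $(\gamma,N)$-tails for some $N$. Now apply Proposition~\ref{pro:kernel} and Theorem~\ref{thm:perturbation}.
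\end{proof}

\begin{remark}
Some hypothesis like log-concavity is needed. For $w=x^{d-1}$ on $(0,\infty)$, the operator $R$ commutes with dilations. Its norm is at least the modulus of its Mellin symbol at the power $x^{-d/p}$, which is
\[
\frac{\Gamma(\frac d{2p'})\,\Gamma(\frac12+\frac d{2p})}{\Gamma(\frac d{2p})\,\Gamma(\frac12+\frac d{2p'})}\ \sim\ \frac2\pi\,p'\int_0^{\pi/2}\cos^d\varphi\,d\varphi\qquad(p\to1).
\]
On the other hand $c_p\sim\frac2\pi p'$. So the conclusion of Theorem~\ref{thm:small} fails for $0<d<1$, which is exactly when this weight is not log-concave.
\end{remark}

\subsection{Examples: Hermite, Laguerre, Jacobi and Bessel expansions}

\begin{corollary}\label{cor:classical}
Let $\alpha,\beta\ge-\frac12$, and let $w$ be one of the following weights:
\begin{itemize}
\item[(a)] $e^{-x^2/2}$ on $\R$ (Hermite);
\item[(b)] $x^{2\alpha+1}e^{-x^2}$ on $(0,\infty)$ (Laguerre);
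\item[(c)] $(\sin\frac x2)^{2\alpha+1}(\cos\frac x2)^{2\beta+1}$ on $(0,\pi)$ (Jacobi);
\item[(d)] $x^{2\alpha+1}$ on $(0,\infty)$ (Bessel).
\end{itemize}
Then $\|R_w\|_p=c_p$ for all $p\ge p_0$ and for all $p$ sufficiently close to $1$.
\end{corollary}

\begin{proof}
All these weights are log-concave, so Theorem~\ref{thm:large} applies. If $\alpha,\beta>-\frac12$ they have non-flat ends, and Theorem~\ref{thm:small} applies too.

If $\alpha=-\frac12$, then $R_w$ is the restriction to even functions of the Riesz transform of the even extension of $w$. In case (b), and in case (c) with $\beta>-\frac12$, the extension is log-concave with non-flat ends. In the other cases we obtain the Hilbert transform or the periodic conjugate function. So $\|R_w\|_p\le c_p$ for $p$ near $1$, and Theorem~\ref{thm:perturbation}(a) gives equality. The case $\beta=-\frac12$ is symmetric.
\end{proof}

\subsubsection*{Meyer's inequalities}
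Let $\LL=-\partial_x^2+x\partial_x$ be the Ornstein--Uhlenbeck operator. If $p^*$ is large enough, then in $L^p$ of the Gaussian measure on $\R$
\[
c_p^{-1}\,\|\LL^{1/2}f\|_p\le\|f'\|_p\le c_p\,\|\LL^{1/2}f\|_p
\]
for every polynomial $f$, and both constants are optimal. Indeed, $f'=R\LL^{1/2}f$ and $\LL^{1/2}f=R^*f'$. Here $f'$ ranges over all polynomials and $\LL^{1/2}f$ over all polynomials of mean zero. The test functions in the proof of Theorem~\ref{thm:perturbation}(a) can be chosen with mean zero.

\subsubsection*{Radial and zonal functions}
Let $n\ge2$ and let $V$ be convex on $(0,\infty)$. On radial functions, the Riesz vector of the measure $e^{-V(|x|)}dx$ on $\R^n$ has modulus $|R_wf|$, with $w=x^{n-1}e^{-V}$. The same holds for $\nabla(-\Delta)^{-1/2}$ on zonal functions of the sphere $\mathbb S^n$, with $w=\sin^{n-1}x$. By Theorem~\ref{thm:large}, all these operators have norm $c_p$ for $p\ge p_0$, whatever $n$ and $V$ are. For Lebesgue measure, exact values for large $p$ were already known (see \cite{Exposition}). For Lebesgue measure, for the Gaussian measure and for the sphere, Corollary~\ref{cor:classical} gives the norm $c_p$ also for $p$ near $1$.

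\section*{Appendix: proofs of Lemma \ref{lem:riccati} and Proposition \ref{pro:kernel}}

\begin{proof}[Proof of Lemma \ref{lem:riccati}]
For $\varepsilon\in X$, let $m^\varepsilon_-$ solve the first equation in \eqref{eq:riccati} for $u\ge\varepsilon$, with $m_-^\varepsilon(\varepsilon)=0$. Write $D(g)=\frac{dg}{dx}-s^2+g^2+bg$. Let $\nu^\varepsilon=\sigma/(u-\varepsilon)$, so that $\nu^\varepsilon\ge b$ and $\frac{d\nu^\varepsilon}{dx}=\nu^\varepsilon(b-\nu^\varepsilon)$. From \eqref{eq:b} we get, almost everywhere,
\begin{align*}
D(s+\nu_+)&=2\nu_+(b+\nu_+)+s(b+2\nu_+)\ge0,\\
D(s^2/\nu_-)&=s^4/\nu_-^2\ge0,\\
D\Bigl(\frac{s^2}{s+\nu^\varepsilon}\Bigr)&=-\frac{s^3(2\nu^\varepsilon-b)}{(s+\nu^\varepsilon)^2}\le0 .
\end{align*}
The function $s^2/(s+\nu^\varepsilon)$ vanishes at $u=\varepsilon$. By comparison, $m_-^\varepsilon$ exists on $[\varepsilon,M)$ and
\[
\frac{s^2}{s+\nu^\varepsilon}\le m_-^\varepsilon\le\min\Bigl\{s+\nu_+,\frac{s^2}{\nu_-}\Bigr\}.
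\]
Again by comparison, $m_-^\varepsilon$ increases as $\varepsilon\downarrow0$. The limit $m_-$ is locally uniform, solves the equation and satisfies \eqref{eq:mbounds}.

The function $m_+$ is obtained in the same way, starting from $m_+^\zeta(\zeta)=0$, using $\sigma/(\zeta-u)$ in place of $\nu^\varepsilon$, and letting $\zeta\uparrow M$. When $M=\infty$, the bound $s^2/\nu_+$ is void.

Let $\phi_\pm$ be positive solutions with $m_\pm=\mp(\log\phi_\pm)_x$. Their Wronskian $\sigma(m_-+m_+)\phi_-\phi_+$ is constant, so \eqref{eq:green} does not depend on $c$. With $m_-^\varepsilon,m_+^\zeta$ in place of $m_-,m_+$, formula \eqref{eq:green} is the Green function of the Neumann problem on $[\varepsilon,\zeta]$.

Take $f\in C_c(X)$ and let $g_{\varepsilon,\zeta}$ solve that Neumann problem with datum $f$. As $\varepsilon\downarrow0$ and $\zeta\uparrow M$, the functions $g_{\varepsilon,\zeta}$ and $\partial_xg_{\varepsilon,\zeta}$ converge locally uniformly to $g=\int G_s(\cdot,v)f(v)\,dv$ and $\partial_xg$. Extended by zero, they are bounded in $L^2(X)$ by the energy identity, so they also converge weakly. Hence $g$ lies in the form domain and
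\[
\int_X(\partial_xg\,\partial_xh+s^2gh)\,du=\int_Xfh\,du
\]
for every $h$ in that domain. This means that $g=(s^2+\LL)^{-1}f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:kernel}]
We compare $k_s$ with the kernel
\[
k_s^0(u,v)=-\frac{\sgn(u-v)}{2\sigma(u)}\,e^{-sh},\qquad h=\frac{|u-v|}{\sigma(u)} .
\]

\emph{The case $0<\delta\le1$.} Use \eqref{eq:green} with $c$ equal to the first argument of $k_s$. For either order of $u$ and $v$ this gives
\[
k_s(u,v)=-\frac{\sgn(u-v)}{\sigma(u)}\,q\,e^{-E}.
\]
Here $q$ is one of the two numbers $m_\pm(u)/(m_-(u)+m_+(u))$, and $E$ is the integral of $m_\mp\,dx$ over the interval between $u$ and $v$.

By \eqref{eq:mbounds}, $|m_\pm-s|\le\nu$, and $m_\pm\ge s/2$ when $s\ge\nu$. It follows that
\[
\Bigl|q-\frac12\Bigr|\le\min\Bigl\{1,\frac{\nu(u)}s\Bigr\},\qquad |E-sh'|\le\delta,
\]
where $h'$ is the $x$-distance between $u$ and $v$. Since $\log\sigma$ and $\log\rho$ are $1$-Lipschitz in $z$, both $h'/h$ and $h\nu(u)/\delta$ lie in $[e^{-\delta},e^\delta]$. Therefore
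\[
|e^{-E}-e^{-sh}|\le C\delta\,(1+sh)\,e^{-sh/e},
\]
and
\begin{equation}\label{eq:local}
\int_0^\infty|k_s-k_s^0|\,ds\le\frac C{\sigma(u)}\Bigl(\frac\delta h+\int_0^\infty\min\Bigl\{1,\frac{\nu(u)}s\Bigr\}e^{-sh/e}\,ds\Bigr)\le\frac C{\rho(u)}\log\frac e\delta .
\end{equation}

\emph{The case $\delta\ge1$.} Let $v<u$. Take $c=u$ if $M=\infty$, and let $c$ be the point of $[v,u]$ nearest to $\frac12$ if $M=1$. Then $u-v\le4\rho(c)$. We claim that
\begin{equation}\label{eq:four}
m_-(v)\le4m_-(c),\qquad m_+(u)\le4m_+(c).
\end{equation}
The first inequality is trivial if $c=v$. Otherwise $\nu_+(c)\le\nu_-(c)$. Then \eqref{eq:mbounds} and the monotonicity in \eqref{eq:b} give
\[
m_-(v)\le\min\Bigl\{s+\nu_-(c),\frac{s^2}{\nu_-(c)}\Bigr\}\le\frac{4s^2}{s+\nu_-(c)}\le4m_-(c).
\]
The second inequality is trivial if $c=u$. Otherwise $M=1$, and it follows by reflection.

The interval $[v,u]$ contains an interval of $z$-length $1$ that contains $c$. On it $\nu\le e^2\nu(c)$, and $m_\pm\,dx\ge s^2\,dz/(\nu(s+\nu))$. Put $\tau=s/\nu(c)$. By \eqref{eq:green}, \eqref{eq:ks} and \eqref{eq:four}, both $|k_s(u,v)|$ and $|k_s(v,u)|$ are at most
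\[
\frac4{\sigma(c)}\exp\Bigl(-\frac{e^{-4}\tau^2}{1+\tau}\Bigr).
\]
Hence
\begin{equation}\label{eq:global}
\int_0^\infty\bigl(|k_s(u,v)|+|k_s(v,u)|\bigr)\,ds\le\frac{C\nu(c)}{\sigma(c)}=\frac C{\rho(c)}\le\frac C{u-v}.
\end{equation}

\emph{Conclusion.} Let $f\in C_c^\infty(X)$ and $u\in X$. By \eqref{eq:local} and \eqref{eq:global}, the function $(k_s-k_s^0)(u,v)f(v)$ is integrable in $(s,v)$. The kernel $k_s^0(u,v)$ is odd in $u-v$, and $\frac2\pi\int_0^\infty k_s^0\,ds=-\frac1{\pi(u-v)}$. So its contribution to the integral in \eqref{eq:resolvent} tends to $-Hf(u)$. Thus $Rf(u)=\pv\int R(u,v)f(v)\,dv$ with the stated kernel. The bounds \eqref{eq:K1} and \eqref{eq:K2} follow from \eqref{eq:local} and \eqref{eq:global}.
\end{proof}

\end{document}
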